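\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fP}{\mathfrak P}
\newcommand{\La}{L^{(alg)}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tam}{Tam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gal}{Gal}

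\begin{document}

\title{On the 2-part of the Birch-Swinnerton-Dyer conjecture for quadratic twists over totally real fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $E$ be a modular elliptic curve over a totally real field $F$, with or without complex multiplication (modularity is automatic if $F$ is $\Q$ or real quadratic \cite{FLS}). For $M\in F^\times$, write $E^{(M)}$ for the twist of $E$ by $F(\sqrt M)/F$, $\Tam(E^{(M)})$ for the product of its Tamagawa factors, and $\La(E^{(M)},1)$ for the quotient of $L(E^{(M)},1)$ by its N\'eron period. As the torsion of the twists is bounded, the conjecture of Birch and Swinnerton-Dyer predicts that there is a constant $C_E$ with
\begin{equation}\label{goal}
\ord_2(\La(E^{(M)},1))\ \ge\ \ord_2(\Tam(E^{(M)}))-C_E\qquad\text{for all } M\in F^\times .
\end{equation}
Building on the averaging argument of Zhao \cite{Z}, Coates, Kim, Liang and Zhao \cite[Theorem 4.5, Proposition 5.5]{CKLZ} proved estimates of this type when $F=\Q$, the curve has complex multiplication and good reduction at 2, and the prime factors of $M$ satisfy certain congruences. Further estimates over $\Q$ were obtained in \cite{CLTZ}, \cite{Zh} and \cite{ANS}. In two situations, \eqref{goal} is now a consequence of the exact formula. One is the case of the curves with complex multiplication treated by Burungale and Flach \cite{BF}. The other is the case $F=\Q$, which is the subject of the recent preprint \cite{OA} (see also \cite{BT}). Neither covers a general curve over a field $F\neq\Q$.

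In this paper we prove \eqref{goal} for every $F$, every modular $E$, and every $M$, with no hypothesis on the reduction of $E$ or on its 2-torsion. Moreover, the best constant $C_E$ is determined by a finite set of twists which can be specified in advance (Theorem \ref{ec}). We also show that, up to the constant, \eqref{goal} is an equality for twists whose Tamagawa products are divisible by arbitrarily high powers of 2 (Theorem \ref{sharp}). The lower bound is in fact proved for all Hilbert newforms of parallel even weight and trivial character, and all primes above 2 of their coefficient fields (Theorem \ref{main}). We do not prove the exact 2-part of the conjecture, and our method says nothing about base fields with a complex place.

A prime dividing $M$ can contribute a factor 4 to the Tamagawa product, whereas averaging the $L$-values over twists gains only a factor 2. We work instead with the square roots of the $L$-values, which by Waldspurger's theorem are Fourier coefficients of a form of half-integral weight. Multiplying by a theta series makes such a form congruent modulo 2 to one of integral weight, so that Galois representations become available. This device is due to Ono and Skinner \cite{OS}, and forms of weight $3/2$ were also used by Smith \cite{Sm} to study the 2-part of the conjecture for families of twists over $\Q$. The main point here is that the behaviour of these representations at the primes dividing $M$ yields congruences between the $L$-values of different twists, which are strong enough to support an induction. No Euler system is used in proving \eqref{goal}.

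We fix an isomorphism $\C\cong\bar\Q_2$, and write $\ord_2$ for the resulting valuation of $\C$, with $\ord_2(2)=1$ and $\ord_2(0)=\infty$. For real $\beta$, the notation $x\equiv y \bmod 2^\beta$ means that $\ord_2(x-y)\ge\beta$. The ratios of $L$-values in Theorems \ref{main} and \ref{ec} are algebraic \cite{S1}, so that for them only a place of $\bar\Q$ above 2 is involved.

\section{Forms of half-integral weight}

Let $\A$ be the adele ring of $F$, and $\A_f$ its finite part. Let $\pi$ be the cuspidal representation of $PGL_2(\A)$ generated by a Hilbert newform of parallel weight $2k\ge2$ and trivial character. We normalize $L(\pi,s)$ so that its Euler factor at a good prime $\fq$ is $(1-a_\fq N\fq^{-s}+N\fq^{2k-1-2s})^{-1}$. The central point is then $s=k$. We write $\chi_M$ for the character of $F(\sqrt M)/F$.

Choose a finite set $S_0$ of primes, containing those which divide 2, the different of $F$ or the conductor of $\pi$, such that $\cO_F[1/S_0]$ has narrow class number one. Let $Z=\prod_v\{\pm1\}\subset\A^\times$ be the centre of $SL_2(\A)$. As $F$ is totally real, the identity component of $\A^\times/F^\times$ is torsion free. Hence every character of $Z/\{\pm1\}$ extends to a Hecke character of finite order. We fix such an extension for each of the finitely many characters of $Z/\{\pm 1\}$ which are trivial at all finite places outside $S_0$. Let $S$ consist of $S_0$ and the primes where one of these extensions ramifies, and put
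$$
\fo=\cO_F[1/S],\qquad F_S=\prod_{v\in S}F_v .
$$
From now on, ideals and primes denoted by gothic letters are non-zero ideals of $\fo$. By class field theory, we have:
\begin{equation}\label{sq}
\text{if $\xi\in F^\times\cap F_S^{\times2}$, $\xi\gg0$, and $\xi\fo$ is a square, then $\xi\in F^{\times2}$.}
\end{equation}

By a {\it family} $\cC$ we mean the set of all $M\in F^\times$ having a prescribed class in $F_v^\times/F_v^{\times2}$ for each $v\in S$ and each $v\mid\infty$. There are finitely many families. Let $\fn(M)$ be the product of the primes of $\fo$ at which $M$ has odd valuation. By \eqref{sq}, an element $M$ of a given family is determined up to squares by $\fn(M)$. Put
$$
\mathcal L(M)=L(\pi\otimes\chi_M,k)\sqrt{N\fn(M)} .
$$
Until the end of Section 4, we fix a family $\cC$ containing an element $M_1$ with $\mathcal L(M_1)\ne0$. The units of $\cO_F[1/S_0]$ have all possible signs. Twisting $\pi$ by one of them, and multiplying $\cC$ by it, we may therefore assume that the elements of $\cC$ are totally positive.

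Let $\psi$ be the character of $\A/F$ which is $e^{2\pi ix}$ at the real places, and put $\psi^\xi(x)=\psi(\xi x)$. Write
$$
n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad m(a)=\begin{pmatrix}a&0\\0&a^{-1}\end{pmatrix},
$$
and put $g_z=n(x)m(\sqrt y)$ for $z=x+iy$ in the product of $[F:\Q]$ upper half planes. We view $SL_2(F)$, the $n(x)$, and $SL_2(\cO_v)$ for odd $v$ inside the metaplectic double cover of $SL_2(\A)$ by their canonical splittings. The choice of lifts of other elements will not matter.

By Waldspurger \cite{W1}, \cite{W2}, since $\mathcal L(M_1)\ne0$, the theta lift of $\pi\otimes\chi_{M_1}$ with respect to $\psi^{M_1}$ is an irreducible cuspidal representation $\tilde\pi$ of the metaplectic group, occurring with multiplicity one. It has a non-zero $\psi^{M_1}$-Fourier coefficient, and its Shimura lift with respect to $\psi$ is $\pi$. It is unramified outside $S_0$, and is the holomorphic discrete series of weight $k+1/2$ at the real places.

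Let $\theta$ be the theta function of weight $1/2$ attached to $\psi$, the Gaussian, and the characteristic function of $\hat\cO_F$. Let $\theta_0$ be its constant term along $n(\A)$. For $\varphi\in\tilde\pi$, the product $\varphi\theta$ is a cusp form on $SL_2(\A)$. The group $Z$ acts on it by a character independent of $\varphi$, and we write $\omega$ for the extension of this character fixed above.

We now choose vectors in the local components of $\tilde\pi$. At the real places we take lowest weight vectors. At $S$, we start with a pure tensor on which the $\psi^{M_1}$-Whittaker functional does not vanish. Let $V=\prod_{v\in S}V_v$ be a compact open subgroup of $F_S^\times$ such that $\omega(V)=1$, and such that a lift of $m(V)$ fixes both this vector and $\theta$. We replace the vector by its image under $\int_{F_S}h(x)n(x)\,dx$, where $h$ is the Schwartz function for which $u\mapsto\int h(x)\psi(ux)dx$ is the characteristic function of $M_1V^2$. We say that $\varphi\in\tilde\pi$ {\it has level} $\fl$ if its components at $S$ and at infinity are these vectors, and it is fixed by $\Gamma_0(\fl\cO_v)\subset SL_2(\cO_v)$ for all finite $v\notin S$.

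For such $\varphi$, and $a\in\A_f^\times$, define coefficients $c_\varphi(\xi,a)$ by
\begin{equation}\label{exp}
\omega(a)\,(\varphi\theta_0)(g_zm(a))=|a|^{k+1}(Ny)^{(k+1)/2}\sum_{\xi\gg0}c_\varphi(\xi,a)\,\mathbf e(\xi z),
\end{equation}
where $\mathbf e(\xi z)=\exp(2\pi i\sum_v\xi_vz_v)$. If $\theta_0$ is replaced by $\theta$ on the left, the series on the right is multiplied by
\begin{equation}\label{theta}
\sum_{\alpha\in F\cap a^{-1}\hat\cO_F}\mathbf e(\alpha^2z),
\end{equation}
which has constant term 1 and all other coefficients even.

\begin{lem}\label{ideal}
We have $c_\varphi(\xi,a)=0$ unless $\xi a^2$ is integral outside $S$ and $(\xi a^2)_S\in M_1V^2$. When these conditions hold, $c_\varphi(\xi,a)$ depends only on the ideal $\xi a^2\fo$.
\end{lem}
\begin{proof}
Translating $\varphi$ by $n(x)$, with $x\in\A_f$, multiplies $c_\varphi(\xi,a)$ by $\psi(\xi a^2x)$, and the first assertion follows. Left invariance under $m(\alpha)$ gives $c_\varphi(\xi\alpha^2,a)=c_\varphi(\xi,\alpha a)$ for $\alpha\in F^\times$. Also $c_\varphi(\xi,a)$ is unchanged when $a$ is multiplied by an element of $V$, of $\prod_{v\notin S}\cO_v^\times$, or of the finite part of $Z$. By \eqref{sq}, two pairs which satisfy the conditions and give the same ideal differ by these operations.
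\end{proof}

We write $c_\varphi(\fa)$ for this common value when $\fa=\xi a^2\fo$, and put $c_\varphi(\fa)=0$ for all other fractional ideals. There is, up to a scalar, a unique non-zero form $\varphi_1$ of level 1, and we put $c=c_{\varphi_1}$. For each prime $\fq$, choose a generator $\varpi_\fq$ of $\fq$ in $\fo$, and put $\eta_\fq=\chi_{\varpi_\fq}$. We view $\eta_\fq$ both as a Galois character and as a function on ideals, vanishing on the multiples of $\fq$.

\begin{prop}\label{coef}
{\rm (i)} The values of $c$ lie in a finitely generated subgroup of $\C$. In particular, their valuations form a discrete set which is bounded below.

{\rm (ii)} Let $\fq$ be a prime of norm $q$, and put $w=(\frac{-1}{\fq})\omega(\fq)$. For every ideal $\fa$,
\begin{equation}\label{hecke}
c(\fa\fq^2)=w\,(a_\fq-q^{k-1}\epsilon_\fq(\fa))\,c(\fa)-w^2q^{2k-1}c(\fa\fq^{-2}).
\end{equation}
Here $\epsilon_\fq=\pm\eta_\fq$, and $\epsilon_\fq(\fn(M))=\chi_M(\fq)$ for $M\in\cC$.

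{\rm (iii)} For square free $\fn$, we have $c(\fn)=0$ unless $\fn=\fn(M)$ with $M\in\cC$. After scaling $\varphi_1$, we have
$$
2\ord_2(c(\fn(M)))=\ord_2(\mathcal L(M))\qquad(M\in\cC).
$$
\end{prop}
\begin{proof}
All values of $c$ occur in the series \eqref{exp} for $a$ in a set of representatives of the finite group $\A_f^\times/F^\times V\prod_{v\notin S}\cO_v^\times$. The product of such a series with \eqref{theta} is a classical Hilbert modular form of integral weight, so its coefficients generate a finitely generated group \cite[\S5]{DR}. As \eqref{theta} is invertible as a formal series over $\Z$, this proves (i).

Formula \eqref{hecke} says that $\varphi_1$ is an eigenform of the Hecke operator of index $\fq^2$ (see \cite[\S5]{S2}), the middle symbol being $\chi_\xi(\fq)$ if $\fa=\xi a^2\fo$ is prime to $\fq$, and 0 otherwise. The product formula for the Hilbert symbols $(\xi,\varpi_\fq)_v$ shows that $\chi_\xi(\fq)$ is the product of $\eta_\fq(\fa)$ and the symbols $(M_1,\varpi_\fq)_v$ for $v\in S$ and $v\mid\infty$. This proves (ii).

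The first assertion of (iii) is clear. Given $M\in\cC$, choose an idele $a$, positive at infinity, such that $Ma_v^2=M_1$ for $v\in S$ and $v\mid\infty$, and $Ma_v^2$ has valuation 0 or 1 elsewhere. Let $W_M(\varphi)$ be the $\psi^M$-Fourier coefficient of $\varphi$ at $m(a)$. Waldspurger's formula, in the form given in \cite[\S\S4, 8]{BM} and \cite{Q}, writes $|W_M(\varphi_1)|^2$ as a constant times $|a|^2L(\pi\otimes\chi_M,k)$ times a product of local factors. The factor at $v$ depends only on the local vector and on $Ma_v^2$. It equals 1 when $v\notin S$ is finite and $Ma_v^2$ has valuation 0 or 1, and the other factors are non-zero by our choice of vectors. Now $|a|^2N\fn(M)$ is independent of $M$, and $\theta_0(m(a))$ is $|a|^{1/2}$ times a root of unity. Hence
\begin{equation}\label{wald}
|c(\fn(M))|^2=C\,L(\pi\otimes\chi_M,k)\,N\fn(M)^{k-1/2},
\end{equation}
with $C\ne0$ independent of $M$.

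It remains to remove the complex absolute value. Let $\iota$ be the automorphism of the metaplectic group lifting conjugation by $\mathrm{diag}(-1,1)$, and put $\varphi^*(g)=\overline{\varphi_1(\iota g)}$. As $\iota$ takes each irreducible representation to its contragredient \cite[Ch.\ 4]{MVW}, multiplicity one shows that $\varphi^*\in\tilde\pi$. It has lowest weight at infinity and is spherical outside $S$, so it differs from $\varphi_1$ only in its component at $S$. As a function of that component, $W_M$ is a $\psi^{M_1}$-Whittaker functional. By the uniqueness of these functionals,
$$
\pm\overline{W_M(\varphi_1)}=W_M(\varphi^*)=C'\,W_M(\varphi_1),
$$
with $C'$ independent of $M$. Thus $|c(\fn(M))|^2$ and $c(\fn(M))^2$ agree up to a non-zero constant and a root of unity, and (iii) follows from \eqref{wald}.
\end{proof}

\section{Congruences at 2}

Put $G=\Gal(\bar F/F)$, and write $\sigma_\fp$ for an arithmetic Frobenius element at $\fp$. Let $\rho$ be the 2-adic representation of $G$ attached to $\pi$. It is unramified outside $S$, with $\tr\rho(\sigma_\fp)=a_\fp$ and $\det\rho(\sigma_\fp)=N\fp^{2k-1}$. For a square free ideal $\fn$, define
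$$
\mu(\fn)=\min\{\ord_2(c(\fn\fm)) : \fm\text{ square free and prime to }\fn\}.
$$
By \eqref{hecke}, if $\fa_0$ is the square free part of an ideal $\fa$, then
\begin{equation}\label{sf}
\ord_2(c(\fa))\ge\ord_2(c(\fa_0)).
\end{equation}
Thus $\ord_2(c(\fn\fm))\ge\mu(\fn)$ for all $\fm$ prime to $\fn$. This section is devoted to the following theorem.

\begin{thm}\label{cong}
There are continuous class functions $\lambda_\fn:G\to\bar\Q_2$, indexed by the square free ideals $\fn$, such that $\lambda_\fn$ factors through an extension unramified at the finite primes outside $S$ and $\fn$, and the following assertions hold.

{\rm (i)} For $\fp\nmid\fn$, we have $\lambda_\fn(\sigma_\fp)\equiv c(\fn\fp)\bmod 2^{\mu(\fn)+1}$.

{\rm (ii)} For $\sigma,\nu\in G$ with $\tr\rho(\nu)\equiv0\bmod2$ and $\omega(\nu)=1$, we have
$$
\lambda_\fn(\sigma^2)\equiv\omega(\sigma)\tr\rho(\sigma)\,c(\fn),\qquad \lambda_\fn(\sigma\nu^4)\equiv\lambda_\fn(\sigma)\quad\bmod 2^{\mu(\fn)+1}.
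$$

{\rm (iii)} Let $\fq\nmid\fn$ be a prime of norm $q$. Let $\phi$ be a Frobenius element and $\tau$ an inertia element in the same decomposition group at $\fq$. Put $b=a_\fq-\epsilon_\fq(\fn)q^{k-1}(1+q)$, and let $\beta$ be a real number with
\begin{equation}\label{beta}
\beta\le\mu(\fn\fq),\qquad\beta\le\mu(\fn)+\ord_2(b),\qquad\beta\le\mu(\fn\fp)+1\ \text{ for all }\fp\nmid\fn\fq.
\end{equation}
Then
\begin{equation}\label{frob}
\lambda_{\fn\fq}(\phi)\equiv\pm\omega(\fq)\,b\,c(\fn)\quad\bmod2^{\beta+1}.
\end{equation}
If in addition $\beta\le\mu(\fn)+1$, then
\begin{equation}\label{iner}
\lambda_{\fn\fq}(\sigma\tau)-\lambda_{\fn\fq}(\sigma)\equiv\pm(1-\eta_\fq(\tau))\,\lambda_\fn(\sigma\phi)\quad\bmod2^{\beta+1}\qquad(\sigma\in G).
\end{equation}
\end{thm}

We first pass to forms of integral weight. Let $K_0(\fl)\subset\prod_{v\notin S}GL_2(\cO_v)$ be the usual subgroup. Let $\cS(\fl)$ be the space of holomorphic cusp forms on $GL_2(\A)$ of parallel weight $k+1$ and central character $\omega$, which are fixed by $K_0(\fl)$ and have arbitrary level at $S$. Each $f\in\cS(\fl)$ has a Fourier expansion
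$$
f(g_z\,\mathrm{diag}(u,1))=(|u|\,Ny)^{(k+1)/2}\sum_{\xi\gg0}C(\xi u,f)\,\mathbf e(\xi z)\qquad(u\in\A_f^\times).
$$
Put $C(\fa,f)=C(u,f)$, where $u_S=M_1$ and $u\fo=\fa$. The Hecke operators $T_\fp$ for $\fp\nmid\fl$, and $U_\fq$ for $\fq\mid\fl$, satisfy
\begin{equation}\label{T}
C(\fa,T_\fp f)=C(\fa\fp,f)+\omega(\fp)N\fp^k\,C(\fa\fp^{-1},f),\qquad C(\fa,U_\fq f)=C(\fa\fq,f).
\end{equation}

\begin{lem}\label{transfer}
Suppose that $\varphi$ has level $\fl$, and that $\ord_2(c_\varphi(\fa))\ge\beta$ for all $\fa$. Then there is $f\in\cS(\fl)$ with $C(\fa,f)\equiv c_\varphi(\fa)\bmod2^{\beta+1}$ for all $\fa$.
\end{lem}
\begin{proof}
Let $\cU=\cU_S\times K_0(\fl)$, where $\cU_S$ is a sufficiently small compact open subgroup of $GL_2(F_S)$, with $\det\cU_S\subset V^2$. Define
$$
f(\gamma\zeta gu)=\omega(\zeta)(\varphi\theta)(g)\qquad(\gamma\in GL_2(F),\ \zeta\in\A^\times,\ g\in SL_2(\A),\ u\in\cU),
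$$
and put $f=0$ off the open subgroup formed by these products.

To see that $f$ is well defined, suppose that $g'=\gamma\zeta gu$ lies in $SL_2(\A)$. Then $\det\gamma$ is a square by \eqref{sq}, and on moving a scalar from $\gamma$ to $\zeta$ we may assume that $\det\gamma=1$. Now $\zeta^2\det u=1$. Hence $\zeta=\zeta_0\zeta_1$, where $\zeta_0\in Z$, and $\zeta_1$ is a finite idele which is a unit everywhere and is close to 1 at $S$. As $\cU_S$ is small, $\omega(\zeta_1)=1$ and $\zeta_1u$ fixes $\varphi\theta$. Therefore $(\varphi\theta)(g')=\omega(\zeta)(\varphi\theta)(g)$, as required, and it follows that $f\in\cS(\fl)$.

Since $\mathrm{diag}(a^2,1)=a\,m(a)$, formulae \eqref{exp} and \eqref{theta} give
$$
C(\xi a^2,f)\equiv c_\varphi(\xi,a)\bmod2^{\beta+1}.
$$
Also $C(u,f)=0$ unless $u\in\xi a^2\det\cU$ for some $\xi\gg0$ and $a\in\A_f^\times$. The assertion now follows from Lemma \ref{ideal}.
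\end{proof}

Let $\Pi$ be a cuspidal representation meeting $\cS(\fl)$. By Carayol \cite{Ca} and Taylor \cite{Ta}, there is a two-dimensional 2-adic representation $\rho_\Pi$ of $G$, unramified outside $S$ and $\fl$, such that $\tr\rho_\Pi(\sigma_\fp)$ is the eigenvalue of $T_\fp$. Its determinant is the character $d$ with $d(\sigma_\fp)=\omega(\fp)N\fp^k$, and it is compatible with the local Langlands correspondence at the odd primes. For $\sigma\in G$, let $T(\sigma)$ be the operator on $\cS(\fl)$ which is multiplication by $\tr\rho_\Pi(\sigma)$ on the part belonging to $\Pi$. For fixed $f$ and $\fa$, the function $\sigma\mapsto C(\fa,T(\sigma)f)$ is a continuous class function. By the Chebotarev density theorem, a congruence between continuous class functions which holds for almost all $\sigma_\fp$ holds on all of $G$.

\begin{lem}\label{local}
Suppose that $\fq$ exactly divides $\fl$, and let $\phi,\tau$ be as in Theorem \ref{cong}. Then, on $\cS(\fl)$, we have
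$$
U_\fq T(\phi)=U_\fq^2+d(\phi),\qquad U_\fq\big(T(\sigma\tau)-T(\sigma)\big)=T(\sigma\tau\phi)-T(\sigma\phi)\quad(\sigma\in G).
$$
\end{lem}
\begin{proof}
We argue with each $\Pi$ separately. If $\Pi_\fq$ is unramified, the first identity is the usual quadratic relation on old forms, and both sides of the second vanish. Otherwise $\Pi_\fq$ is an unramified twist of the Steinberg representation. Then $U_\fq$ acts by a scalar $\alpha$, and in a suitable basis
$$
\rho_\Pi(\phi)=\begin{pmatrix}\alpha N\fq&*\\0&\alpha\end{pmatrix},\qquad\rho_\Pi(\tau)=\begin{pmatrix}1&*\\0&1\end{pmatrix}.
$$
The first identity is now clear. We also have $(\rho_\Pi(\tau)-1)(\rho_\Pi(\phi)-\alpha)=0$. Multiplying this by $\rho_\Pi(\sigma)$ and taking traces, we obtain the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cong}]
For each prime $\fr\mid\fn$, apply to $\varphi_1$ the difference of the averages over $n(\fr^{-1}\cO_\fr)$ and $n(\fr^{-2}\cO_\fr)$. We obtain a form $\varphi_\fn$ whose level is a power of $\fn$. Its coefficient at $\fa$ is $c(\fa)$ if $\fa=\fn\fm$ with $\fm$ prime to $\fn$, and is zero otherwise. Let $f$ be the form attached to $\varphi_\fn$ by Lemma \ref{transfer}, with $\beta=\mu(\fn)$, and define
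$$
\lambda_\fn(\sigma)=C(\fn,T(\sigma)f).
$$
Assertion (i) follows at once from \eqref{T}.

For (ii), write $f_1\equiv f_2$ if $C(\fa,f_1)\equiv C(\fa,f_2)\bmod2^{\mu(\fn)+1}$ for all $\fa$. This relation is preserved by the $T_\fp$ with $\fp\nmid\fn$, and hence by all the $T(\sigma)$. By \eqref{T},
$$
C(\fa,T_\fp^2f)=C(\fa\fp^2,f)+j\,d(\sigma_\fp)C(\fa,f)+d(\sigma_\fp)^2C(\fa\fp^{-2},f),
$$
where $j=2$ if $\fp\mid\fa$, and $j=1$ otherwise. As $j\equiv\epsilon_\fp(\fa)\bmod2$, comparison with \eqref{hecke} gives $T_\fp^2f\equiv\omega(\fp)a_\fp f$. Hence, for all $\sigma\in G$,
$$
T(\sigma^2)f=\big(T(\sigma)^2-2d(\sigma)\big)f\equiv\omega(\sigma)\tr\rho(\sigma)\,f.
$$
This proves the first congruence, and shows that $T(\nu^2)f\equiv0$. The second follows from the identity
$$
T(\sigma\nu^4)+d(\nu^2)T(\sigma)=T(\sigma\nu^2)T(\nu^2),
$$
because $d(\nu^2)\equiv-1\bmod2$.

We turn to (iii). Let $\tilde U$ be the Hecke operator of $m(\varpi_\fq)$ for the Iwahori subgroup at $\fq$. It is a multiple of $\sum_{x\bmod\fq^2}n(x)m(\varpi_\fq)$, and we normalize it so that $c_{\tilde U\varphi}(\fa)=c_\varphi(\fa\fq^2)$ for integral $\fa$. Put $s=\epsilon_\fq(\fn)$, let $w$ be as in \eqref{hecke}, and consider
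$$
\varphi'=\varphi_\fn+sq^{1-k}(w^{-1}\tilde U-a_\fq)\varphi_\fn .
$$
Its level is the product of $\fq$ and a power of $\fn$. Its coefficient function $c'$ is supported on the ideals $\fb\fq^j$, where $\fb=\fn\fm$ with $\fm$ prime to $\fn\fq$. Since $s\epsilon_\fq(\fb)=\eta_\fq(\fm)$, formula \eqref{hecke} gives
\begin{align*}
c'(\fb)&=(1-\eta_\fq(\fm))\,c(\fb),& c'(\fb\fq^2)&=w\,b\,c(\fb)+swq^{k-1}c'(\fb),\\
c'(\fb\fq)&=c(\fb\fq),& c'(\fb\fq^3)&=w(a_\fq-sq^k)\,c(\fb\fq),
\end{align*}
and $c'(\fb\fq^{j+4})=wa_\fq\,c'(\fb\fq^{j+2})-w^2q^{2k-1}c'(\fb\fq^j)$ for $j\ge0$. If $\eta_\fq(\fm)=-1$, then $\fm$ is not a square, so \eqref{sf} gives $\ord_2(c(\fb))\ge\mu(\fn\fp)$ for some $\fp\nmid\fn\fq$. Thus \eqref{beta} shows that all values of $c'$ have valuation at least $\beta$.

Let $f'$ be the form attached to $\varphi'$ by Lemma \ref{transfer}, and put
$$
A(\sigma)=C(\fn,T(\sigma)f'),\qquad B(\sigma)=C(\fn\fq,T(\sigma)f').
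$$
All the remaining congruences are modulo $2^{\beta+1}$. For $\fp\nmid\fn\fq$ we have $B(\sigma_\fp)\equiv c(\fn\fq\fp)$, so that $B\equiv\lambda_{\fn\fq}$ by (i). The first identity of Lemma \ref{local} now gives
$$
\lambda_{\fn\fq}(\phi)\equiv B(\phi)\equiv c'(\fn\fq^2)+d(\phi)c'(\fn)=w\,b\,c(\fn),
$$
which is \eqref{frob}. Similarly $A(\sigma_\fp)\equiv(1-\eta_\fq(\fp))c(\fn\fp)$. If $\beta\le\mu(\fn)+1$, it follows from (i) that $A\equiv(1-\eta_\fq)\lambda_\fn$. The second identity of Lemma \ref{local} then gives
$$
B(\sigma\tau)-B(\sigma)=A(\sigma\tau\phi)-A(\sigma\phi)\equiv\eta_\fq(\sigma\phi)(1-\eta_\fq(\tau))\lambda_\fn(\sigma\phi),
$$
since $\lambda_\fn$ is unramified at $\fq$. This is \eqref{iner}.
\end{proof}

\section{The induction argument}

Let $\cO$ be the ring of integers of a finite extension of $\Q_2$ over which $\rho$ is defined, and fix any $G$-stable $\cO$-lattice $\Lambda$ in $\rho$. For $\sigma\in G$, define
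$$
t(\sigma)=\frac{\mathrm{length}_\cO\,(\Lambda/2\Lambda)^{\sigma=1}}{\mathrm{length}_\cO\,(\cO/2\cO)},
$$
so that $0\le t(\sigma)\le2$. Put $t(\fp)=t(\sigma_\fp)$, and $t(\fn)=\sum_{\fp\mid\fn}t(\fp)$. On intersecting fixed submodules, we see that
\begin{equation}\label{tri}
t(\sigma\sigma')\ge t(\sigma)+t(\sigma')-2.
\end{equation}
The number $b$ of Theorem \ref{cong} is a unit times the determinant of $1\pm q^{1-k}\rho(\phi)$. This endomorphism of $\Lambda$ is congruent to $1-\rho(\phi)$ modulo 2, and so
\begin{equation}\label{bt}
\ord_2(b)\ge t(\fq).
\end{equation}

Let $H$ be the subgroup of $G$ consisting of the elements which act trivially on $\Lambda/2\Lambda$ and lie in the kernel of $\omega$. Let $H'$ be the closed subgroup of $H$ generated by the fourth powers of its elements, and by all inertia groups at finite primes outside $S$. It is normal in $G$. The fixed field of $H$ has only finitely many quadratic extensions unramified outside $S$ and infinity, so $H/H'$ is a finitely generated pro-2 group of exponent dividing 4. By Sanov's theorem \cite[\S18.3]{Ha}, it is finite.

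For each conjugacy class of the finite group $G/H'$, choose any one prime having this class as its Frobenius class. Let $\fP$ be the product of these primes.

\begin{thm}\label{main}
Let $\pi$ be generated by a Hilbert newform of parallel even weight and trivial character, and let $\cC$ be a family on which $\mathcal L$ is not identically zero. Then there is $M_0\in\cC$, with $\fn(M_0)\mid\fP$ and $\mathcal L(M_0)\ne0$, such that
$$
\ord_2\Big(\frac{\mathcal L(M)}{\mathcal L(M_0)}\Big)\ \ge\ t(\fn(M))-t(\fn(M_0))\qquad\text{for all }M\in\cC.
$$
\end{thm}
\begin{proof}
For square free $\fn$, put
$$
\delta(\fn)=2\ord_2(c(\fn))-t(\fn).
$$
Let $D$ be any real number such that $\delta(\fn)\ge D$ for all $\fn\mid\fP$. By Proposition \ref{coef}(iii), it suffices to prove that $\delta(\fn)\ge D$ for all square free $\fn$.

Call $\fn$ {\it exceptional} if $\delta(\fn)<D$, and suppose that exceptional ideals exist. By Proposition \ref{coef}(i), we can choose one, say $\fN$, for which $r=\ord_2(c(\fN))$ is least. Subject to this, we take $\fN$ to have as few prime factors not dividing $\fP$ as possible. Every square free $\fa$ then satisfies
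$$
\ord_2(c(\fa))\ge\min\{r,\,(t(\fa)+D)/2\},
$$
while $(t(\fN)+D)/2>r$. Since $t$ does not decrease on passing to multiples, we conclude that, for every real $x>0$,
\begin{equation}\label{ind}
t(\fa)\ge t(\fN)-2x\quad\Longrightarrow\quad\mu(\fa)>r-x.
\end{equation}

Choose a prime $\fp$ dividing $\fN$ but not $\fP$, and put $\fn=\fN/\fp$. We write $y\sim y'$ if $\ord_2(y-y')>r$. By \eqref{ind} we have $\mu(\fn)>r-1$, so that the congruences for $\lambda_\fn$ in parts (i) and (ii) of Theorem \ref{cong} hold in the sense of $\sim$. For each prime $\fq\mid\fn$, \eqref{ind} also gives
\begin{equation}\label{ind2}
\mu(\fn/\fq)>r-1-t(\fq)/2.
\end{equation}
Hence $\beta=\min\{\mu(\fn),\ \mu(\fn/\fq)+t(\fq)/2\}$ exceeds $r-1$. By \eqref{bt}, and because $t(\fq)\le2$, it satisfies all the conditions in part (iii) of Theorem \ref{cong} for the pair $(\fn/\fq,\fq)$. Thus \eqref{frob} and \eqref{iner} hold for this pair in the sense of $\sim$.

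Let $X$ be the set of $\sigma\in G$ with $t(\sigma)=t(\fp)$, which is a union of cosets of $H$. We claim that
\begin{equation}\label{claim}
\lambda_\fn(\sigma\nu)\sim\lambda_\fn(\sigma)\qquad\text{for all }\sigma\in X,\ \nu\in H'.
\end{equation}
The elements $\nu\in H$ for which this holds for all $\sigma\in X$ form a closed subgroup. By Theorem \ref{cong}, it contains all fourth powers, and the inertia groups at the primes of $\fo$ not dividing $\fn$. It remains to treat an inertia element $\tau$ at a prime $\fq\mid\fn$. Let $\phi$ be a Frobenius element in the same decomposition group, and let $\sigma\in X$. If $\fp'\nmid\fn$ is a prime with $t(\fp')=t(\sigma\phi)$, then \eqref{tri} gives
$$
t(\fp'\fn/\fq)=t(\fN)-t(\sigma)-t(\phi)+t(\sigma\phi)\ge t(\fN)-2.
$$
Hence $\ord_2(c(\fp'\fn/\fq))>r-1$ by \eqref{ind}. Also $\mu(\fn/\fq)+1>r-1$ by \eqref{ind2}. Letting $\sigma_{\fp'}$ approach $\sigma\phi$ in Theorem \ref{cong}(i), we obtain
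$$
\ord_2(\lambda_{\fn/\fq}(\sigma\phi))>r-1.
$$
Since $1-\eta_\fq(\tau)$ is 0 or 2, \eqref{iner} now gives $\lambda_\fn(\sigma\tau)\sim\lambda_\fn(\sigma)$. This proves \eqref{claim}.

Finally, let $\fq$ be the prime factor of $\fP$ with the same Frobenius class in $G/H'$ as $\fp$, and let $\phi$ be a Frobenius element at $\fq$. Then $\fq\ne\fp$ and $t(\fq)=t(\fp)$, and \eqref{claim} gives
$$
c(\fN)\sim\lambda_\fn(\sigma_\fp)\sim\lambda_\fn(\phi).
$$
If $\fq\nmid\fn$, the last term is $\sim c(\fn\fq)$. Then $\fN'=\fn\fq$ satisfies
$$
\ord_2(c(\fN'))=r,\qquad t(\fN')=t(\fN).
$$
If $\fq\mid\fn$, the last term is $\sim\pm\omega(\fq)\,b\,c(\fn/\fq)$ by \eqref{frob}. Then, by \eqref{bt}, $\fN'=\fn/\fq$ satisfies
$$
\ord_2(c(\fN'))\le r-t(\fq),\qquad t(\fN')=t(\fN)-2t(\fq).
$$
In both cases $\fN'$ is exceptional, $\ord_2(c(\fN'))\le r$, and $\fN'$ has fewer prime factors not dividing $\fP$ than $\fN$ has. This contradicts the choice of $\fN$.
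\end{proof}

\section{Tamagawa Factors}

Now let $\pi$ be attached to the modular elliptic curve $E$, so that $k=1$, and let $\Lambda$ be the 2-adic Tate module of $E$. Then $2^{t(\fq)}=\#E(F_\fq)[2]$. Up to a power of the discriminant of $F$, the N\'eron period of an elliptic curve $A/F$ is
$$
\Omega(A)=\prod_{v\mid\infty}\int_{A(F_v)}|\alpha|\ \prod_{v\nmid\infty}|\alpha/\alpha_v|_v,
$$
where $\alpha$ is any non-zero invariant differential, and $\alpha_v$ is a minimal one at $v$.

\begin{lem}\label{tam}
The quantities $2^{-t(\fn(M))}\Tam(E^{(M)})$ and $\Omega(E^{(M)})\sqrt{N\fn(M)}$ are constant on each family.
\end{lem}
\begin{proof}
For $v\in S$ and $v\mid\infty$, the curve $E^{(M)}/F_v$ depends only on the family. At a prime $\fq$ of $\fo$, it has good reduction if $\fq\nmid\fn(M)$. Otherwise it has reduction of type $I_0^*$, with Tamagawa factor $\#E^{(M)}(F_\fq)[2]=2^{t(\fq)}$ (compare \cite[\S5]{CKLZ}). This proves the first assertion.

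For the second, fix a differential $\alpha$ on $E$, and use $\alpha/\sqrt M$ on $E^{(M)}$. The factor of $\Omega(E^{(M)})$ at $v$ is then $|M|_v^{-1/2}$ times a quantity depending only on the family, with an extra factor $N\fq^{-1/2}$ when $v=\fq$ divides $\fn(M)$. Now apply the product formula.
\end{proof}

Combining this lemma with Theorem \ref{main}, we obtain the following result.

\begin{thm}\label{ec}
Let $E$ be any modular elliptic curve over a totally real field $F$. In each family $\cC$ on which $L(E^{(M)},1)$ is not identically zero, there is $M_0$ with $\fn(M_0)\mid\fP$ and $L(E^{(M_0)},1)\neq0$, such that
$$
\ord_2\Big(\frac{\La(E^{(M)},1)}{\La(E^{(M_0)},1)}\Big)\ \ge\ \ord_2\Big(\frac{\Tam(E^{(M)})}{\Tam(E^{(M_0)})}\Big)\qquad\text{for all }M\in\cC.
$$
In particular, \eqref{goal} holds for some constant $C_E$. It holds for a given constant as soon as it holds, in each family, for the finitely many twists with $\fn(M)\mid\fP$.
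\end{thm}

For example, if $E[2]\subset E(F)$, each prime factor of $\fn(M)$ contributes a factor 4 to the $L$-value. If $E(F)[2]=0$, and the 2-part of the exact formula holds for those of the finitely many twists above whose $L$-value is non-zero, then \eqref{goal} holds with $C_E=0$. In the setting of \cite[Theorem 4.5]{CKLZ}, we have $t(p)\ge1$ for inert primes and $t(p)=2$ for special split primes. Thus the main term in \eqref{goal} is, up to a bounded amount, at least the term $r(M)$ obtained there.

We end by showing that the main term cannot be improved. The root number of $E^{(M)}$ is constant on a family. When it is $+1$, the family contains infinitely many twists with non-zero $L$-value \cite{FH}. By Theorem \ref{ec} and Proposition \ref{coef}(i), the quantity $\ord_2(\La(E^{(M)},1)/\Tam(E^{(M)}))$ then has a finite minimum over the $M\in\cC$ with $\fn(M)\ne\fo$. We denote this minimum by $\kappa(\cC)$.

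\begin{thm}\label{sharp}
Let $\cC$ be a family with root number $+1$. Then
$$
\ord_2(\La(E^{(M)},1))=\ord_2(\Tam(E^{(M)}))+\kappa(\cC)
$$
for elements $M\in\cC$ with $\ord_2(\Tam(E^{(M)}))$ arbitrarily large. If $E(F)[2]=0$, we can also require $\fn(M)$ to be divisible by any given square free ideal.
\end{thm}
\begin{proof}
Call $\fn\ne\fo$ {\it extremal} if it minimizes $\delta$ among the square free ideals other than $\fo$. Let $\fn=\fn(M)$ be extremal, and put $r=\ord_2(c(\fn))$. For square free $\fm$ prime to $\fn$, we have $\mu(\fn\fm)\ge r+t(\fm)/2$, and $\fn\fm$ is extremal as soon as $\ord_2(c(\fn\fm))\le r+t(\fm)/2$.

Suppose first that $E(F)[2]=0$. It suffices to show that, for every prime $\fq\nmid\fn$, some ideal $\fn\fq\fp$ is extremal.

If $t(\fq)=0$, then $b$ is odd, and \eqref{frob} with $\beta=r$ gives $\ord_2(\lambda_{\fn\fq}(\phi))=r$. By Theorem \ref{cong}(i), any $\fp$ with $\sigma_\fp$ close to $\phi$ will do.

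If $t(\fq)\ge1$, choose $\gamma\in G$ acting on $E[2]$ with order 3. Then $\tr\rho(\gamma)$ is odd, and Theorem \ref{cong}(ii) gives $\ord_2(\lambda_\fn(\gamma^2))=r$. Apply \eqref{iner} with $\beta=r+1/2$, $\sigma=\gamma^2\phi^{-1}$ and $\eta_\fq(\tau)=-1$. It shows that $\lambda_{\fn\fq}$ has valuation at most $r+1$ at one of $\sigma$ and $\sigma\tau$. Hence there is a prime $\fp$ with $t(\fp)=t(\sigma)$ and $\ord_2(c(\fn\fq\fp))\le r+1$. If $t(\fq)=1$, then $\sigma$ is an odd permutation of the points of order 2, so that $t(\sigma)=1$. Thus $t(\fq\fp)\ge2$ in either case, and $\fn\fq\fp$ is extremal.

Suppose next that $E(F)[2]\ne0$, so that $t(\fp)\ge1$ for all $\fp$. As $\fn\ne\fo$, the field $F(\sqrt M)$ is not contained in $F(E[4])$. Choose $\fq\nmid\fn$ inert in the first field and split completely in the second. Then $t(\fq)=2$, and $b=\det(1+\rho(\phi))$ has valuation 2. If $\mu(\fn\fq)=r+1$, some multiple of $\fn\fq$ is extremal. Otherwise $\beta=\min\{\mu(\fn\fq),r+3/2\}$ exceeds $r+1$ and satisfies \eqref{beta}. Then \eqref{frob} gives $\ord_2(\lambda_{\fn\fq}(\phi))=r+2$, and $\fn\fq\fp$ is extremal when $\sigma_\fp$ is close to $\phi$. Repeating this step, we obtain extremal ideals $\fn$ with $t(\fn)$ arbitrarily large.
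\end{proof}

\end{document}
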